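# An elementary proof of the Putinar–Scheiderer theorem on the Quillen property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putinar and Scheiderer proved a chain of implications linking hermitian sums of squares modulo an ideal, subnormality of commuting operators, and a geometric condition on the ideal. We give a short, self-contained proof of the whole chain. The geometric characterization follows from two scalar identities. The positivity statements follow from one application of the binomial theorem. No Positivstellensatz, subnormality criterion or dilation theorem is assumed.

## 1. Introduction

### The theorem

Let $P=\mathbb C[z,\bar z]$, where $z=(z_1,\dots,z_n)$ and $z_j=x_j+iy_j$. For $f\in P$ write $f(a)=f(a,\bar a)$, and put $\partial_j=\partial/\partial z_j$, $\bar\partial_j=\partial/\partial\bar z_j$. Let $\Sigma_h$ be the set of finite sums of hermitian squares $|p|^2$ with $p\in\mathbb C[z]$.

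Let $T=(T_1,\dots,T_n)$ be a commuting tuple of bounded operators on a Hilbert space $H$. Inner products are linear in the first argument. The *hereditary calculus* of $T$ is the linear map $\psi:P\to B(H)$ given by $\psi(z^\alpha\bar z^\beta)=T^{*\beta}T^\alpha$. Directly from the definition, $\psi(\bar f)=\psi(f)^*$ and

$$\psi(\bar q f p)=q(T)^*\,\psi(f)\,p(T)\qquad(f\in P,\ \ p,q\in\mathbb C[z]).\tag{1}$$

The tuple $T$ is *subnormal* if it extends to a commuting tuple of normal operators on a larger Hilbert space.

For $a\ne b$ in $\mathbb C^n$, let

$$I(a,b)=\{f\in P:\ f(a,\bar a)=f(a,\bar b)=f(b,\bar a)=f(b,\bar b)=0\}.$$

For $a\in\mathbb C^n$ and a positive semidefinite $n\times n$ matrix $U$, let

$$\Lambda_{a,U}(f)=\sum_{j,k}U_{kj}\,\partial_j\bar\partial_kf(a),$$

$$J(a,U)=\{f\in P:\ f(a)=0,\ \ U\nabla_zf(a)=\bar U\nabla_{\bar z}f(a)=0,\ \ \Lambda_{a,U}(f)=0\}.$$

Consider the following properties of an ideal $I\subseteq P$ with zero set $V=\{a\in\mathbb C^n: f(a)=0\text{ for all }f\in I\}$.

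- **(A)** $c-\|z\|^2\in\Sigma_h+I$ for some real $c$.
- **(Q)** Every real polynomial that is strictly positive on $V$ lies in $\Sigma_h+I$.
- **(S)** Every commuting tuple of bounded operators with $\psi(I)=0$ is subnormal.
- **(Sf)** Every commuting tuple of matrices with $\psi(I)=0$ is normal.
- **(G)** $I$ lies in no $I(a,b)$ with $a\ne b$, and in no $J(a,U)$ with $U\ge0$, $U\neq0$.

**Theorem** (Putinar–Scheiderer [1]). *For every conjugation-invariant ideal $I\subseteq P$,*

$$\mathrm{(A)}\Rightarrow\mathrm{(Q)}\Rightarrow\mathrm{(S)}\Rightarrow\mathrm{(Sf)}\Leftrightarrow\mathrm{(G)},$$

*and* (A) *holds if and only if* (Q) *holds and $V$ is compact. The equivalence* (Sf) ⇔ (G) *holds for every ideal of $P$.*

This is the main result announced in the introduction of [1]. It comprises Propositions 3.2 and 3.9 and Theorem 4.4 there.

### Previous proofs

I know of no proof of the whole theorem other than that of [1]. It has three parts.

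1. **(A) ⇒ (Q)** is taken from [2]. One shows that the semiring of hermitian sums of squares modulo $I$ is archimedean, and then applies the archimedean Positivstellensatz, which goes back to Krivine. A later proof of that Positivstellensatz [3] reduces it to the version for quadratic modules. Constructive proofs of results of this type, through Pólya's theorem, are given in [4, 5, 6].

2. **(Q) ⇒ (S)** rests on two outside theorems: the Halmos–Bram–Itô criterion, and Stochel's reduction of subnormality to the cyclic case. For compact $V$, [1] gives a second proof from a theorem of Athavale.

3. **(Sf) ⇔ (G)** is proved by computing $\ker\psi$ exactly for two families of model tuples. An arbitrary non-normal tuple is then cut down to one of the models by a succession of restrictions to invariant subspaces.

### What is new

The contribution is the proof, which makes two simplifications.

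- **The matrix theorem needs no reduction to models and no computation of kernels.** Because $I$ is an ideal, the gradient conditions defining $J(a,U)$ are automatic. The remaining second-order condition can be read off from a single matrix coefficient $\langle\psi(f)\xi,\xi\rangle$ of the original tuple. The same identity also gives the converse.

- **One elementary lemma gives both (A) ⇒ (Q) and (Q) ⇒ (S).** It replaces the archimedean Positivstellensatz, the Halmos–Bram–Itô criterion and Stochel's theorem. There is no need to prove first that a semiring is archimedean, and noncompact $V$ needs no separate treatment.

The proof uses only linear algebra, compactness of a cube and the basic properties of Hilbert spaces.

Several ingredients are borrowed. The two model tuples and the two ways in which normality can fail are from [1]. The lemma of Section 3 is Bernstein's classical positivity theorem with matrix coefficients; see [7, 8] for related matrix versions. Adding a large element of the ideal to gain positivity is as in [5, 6]. The high-degree perturbation in Section 5 is in the spirit of [9]. The rest of that section is a polynomial version of the Naimark–Stinespring construction [10]. Everything needed from these sources is proved below.

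## 2. Matrices: (Sf) ⇔ (G)

In this section $I$ is any ideal and $\dim H<\infty$. Put $E_a=\bigcap_j\ker(T_j-a_j)$. A commuting tuple is normal exactly when these joint eigenspaces are mutually orthogonal and span $H$.

### Two identities

By linearity it suffices to check each identity for $f=p\bar q$ with $p,q\in\mathbb C[z]$. For such $f$ we have $\langle\psi(f)u,v\rangle=\langle p(T)u,q(T)v\rangle$. This gives at once

$$\langle\psi(f)u,v\rangle=f(a,\bar b)\,\langle u,v\rangle\qquad(u\in E_a,\ v\in E_b).\tag{2}$$

Next, suppose that

$$\xi\perp E_a\quad\text{and}\quad w_j:=(T_j-a_j)\xi\in E_a\ \text{ for all }j.\tag{$*$}$$

Taylor's formula gives $p(T)\xi=p(a)\xi+\sum_j\partial_jp(a)\,w_j$. Hence

$$\langle\psi(f)\xi,\xi\rangle=f(a)\|\xi\|^2+\Lambda_{a,U}(f),\qquad U_{kj}=\langle w_j,w_k\rangle.\tag{3}$$

We also note that

$$I\subseteq J(a,U)\iff f(a)=\Lambda_{a,U}(f)=0\ \text{ for all }f\in I.\tag{4}$$

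Indeed, the entries of $U\nabla_zf(a)$ and $\bar U\nabla_{\bar z}f(a)$ are the values of $\Lambda_{a,U}$ on $(\bar z_k-\bar a_k)f$ and $(z_j-a_j)f$. These polynomials lie in $I$ whenever $f$ does.

### Proof of (G) ⇒ (Sf)

Let $\psi(I)=0$. By (2) with $u=v$, every $f\in I$ vanishes at every $a$ with $E_a\ne0$.

*The eigenspaces are orthogonal.* If $E_a\not\perp E_b$ for some $a\neq b$, then (2) also gives $f(a,\bar b)=f(b,\bar a)=0$ for $f\in I$. So $I\subseteq I(a,b)$, contrary to (G).

*The eigenspaces span $H$.* Otherwise some joint generalized eigenspace $G_a$ is larger than $E_a$. The commuting nilpotent operators $T_j-a_j$ on $G_a/E_a$ have a common nonzero null vector. Represent it by $\xi\perp E_a$. Then $(*)$ holds, and some $w_j\neq0$ because $\xi\notin E_a$. So the Gram matrix $U$ is nonzero. Now (3) and (4) give $I\subseteq J(a,U)$, contrary to (G). ∎

### Proof of (Sf) ⇒ (G)

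Suppose $I\subseteq I(a,b)$. Take a non-orthogonal basis $u,v$ of $\mathbb C^2$, and set $T_ju=a_ju$, $T_jv=b_jv$. This commuting tuple is not normal, and (2) shows that $\psi(I)=0$.

Suppose $I\subseteq J(a,U)$ with $U\ne0$. Let $w_1,\dots,w_n$ be the columns of $U^{1/2}$, so that $U_{kj}=\langle w_j,w_k\rangle$, and let $W$ be their span. On the orthogonal sum $H=\mathbb C\xi\oplus W$, define

$$(T_j-a_j)\xi=w_j,\qquad (T_j-a_j)W=0.$$

All products $(T_j-a_j)(T_k-a_k)$ vanish and some $T_j-a_j$ is nonzero. So $T$ commutes and is not normal, and $(*)$ holds with $E_a=W$. For $f\in I$ and $p,q\in\mathbb C[z]$, identities (1) and (3) give

$$\langle\psi(f)p(T)\xi,\,q(T)\xi\rangle=\langle\psi(\bar qfp)\xi,\xi\rangle=0,$$

because $\bar qfp\in I$. Every vector of $H$ has the form $p(T)\xi$, so $\psi(I)=0$.

In both cases (Sf) fails. ∎

## 3. Bernstein's lemma

For $R>0$, let $K$ be the cube $\{|x_j|\le R,\ |y_j|\le R\text{ for all }j\}$ in $\mathbb C^n$. A *cube product* is a finite product of factors $R\pm x_j$ and $R\pm y_j$.

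**Lemma.** *Let $F$ be a hermitian matrix polynomial that is positive definite at every point of $K$. Then $F$ is a finite sum $\sum_kb_kA_k$, with cube products $b_k$ and constant positive definite matrices $A_k$.*

*Proof.* For one variable $t$ and $N\ge m$, the binomial theorem gives

$$t^m=t^m\bigl(t+(1-t)\bigr)^{N-m}=\sum_{k=0}^N\frac{k(k-1)\cdots(k-m+1)}{N(N-1)\cdots(N-m+1)}\binom Nk t^k(1-t)^{N-k}.$$

For fixed $m$, the fraction is $(k/N)^m+O(1/N)$, uniformly in $k$.

Write $F$ in the coordinates $t_1,\dots,t_{2n}$ given by $(R+x_j)/2R$ and $(R+y_j)/2R$, so that $K=[0,1]^{2n}$. Applying the identity to each variable in each monomial of $F$ gives

$$F=\sum_{k\in\{0,\dots,N\}^{2n}}\Bigl(F(k/N)+O(1/N)\Bigr)\prod_{l=1}^{2n}\binom N{k_l}t_l^{k_l}(1-t_l)^{N-k_l}.$$

The coefficients are constant hermitian matrices, and the error is uniform in $k$. The least eigenvalue of $F$ has a positive minimum on $K$, so all the coefficients are positive definite for large $N$. Each product is a positive multiple of a cube product. ∎

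## 4. Properties (A) and (Q)

Let $\mathcal S$ be the set of real polynomials in $\Sigma_h+I$. It contains the nonnegative constants and is closed under sums and products.

### Proof of (A) ⇒ (Q)

We may take $c>0$ in (A). Then $c-|z_j|^2\in\mathcal S$ for each $j$. So for $|\lambda|=1$,

$$c+1+2\operatorname{Re}(\bar\lambda z_j)=(c-|z_j|^2)+|z_j+\lambda|^2\in\mathcal S.$$

Taking $\lambda=\pm1,\pm i$ and $R=(c+1)/2$, we see that every cube product lies in $\mathcal S$.

Let $f>0$ on $V$. The compact set $K\cap\{f\le0\}$ misses $V$, so finitely many $h_1,\dots,h_r\in I$ have no common zero on it. For a large constant $C$, the polynomial $f+C\sum_l|h_l|^2$ is therefore strictly positive on $K$. By the scalar case of the Lemma it lies in $\mathcal S$. Since $\sum_l|h_l|^2\in I$, we get $f\in\mathcal S$. ∎

### The compact case

If (A) holds, then $\|z\|^2\le c$ on $V$, so $V$ is compact. Conversely, if (Q) holds and $V$ is compact, then every real polynomial $f$ satisfies $c-f\in\mathcal S$ for large $c$. The choice $f=\|z\|^2$ gives (A). ∎

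This also shows that (A) is equivalent to $\mathcal S$ being archimedean, which is the other form of (A) used in [1].

## 5. Subnormality: (Q) ⇒ (S) ⇒ (Sf)

Assume (Q), and let $T$ be a commuting tuple with $\psi(I)=0$. Since $\psi(|p|^2)=p(T)^*p(T)$ for $p\in\mathbb C[z]$, we have

$$\psi(f)\ge0\quad\text{whenever } f>0\text{ on }\mathbb C^n.\tag{5}$$

We construct a normal extension of $T$ from (5) alone.

**Step 1: positivity on a cube.** Choose $R$ with $R^2>2\sum_j\|T_j\|^2$, and put $s=2\|z\|^2/R^2$. Then $s>2$ outside $K$, and expanding $s^m$ gives

$$\|\psi(s^m)\|\le\Bigl(2\sum_j\|T_j\|^2/R^2\Bigr)^m\longrightarrow0.$$

Let $f\ge0$ on $K$. Outside $K$ we have $|f|\le Cs^d$ for some $C$ and $d$, hence $|f|\le s^m$ for all large $m$. Thus $f+s^m+1/m>0$ on all of $\mathbb C^n$. Applying (5) and letting $m\to\infty$ gives $\psi(f)\ge0$. In particular, $\psi(b)\ge0$ for every cube product $b$.

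**Step 2: a positive form.** On the $P$-module $P\otimes H$, define a hermitian form by

$$[f\otimes\xi,\ g\otimes\eta]=\langle\psi(\bar gf)\xi,\eta\rangle.$$

It satisfies $[h\Phi,\Psi]=[\Phi,\bar h\Psi]$ for $h\in P$. We claim that

$$[w\Phi,\Phi]\ge0\quad\text{for all }\Phi\in P\otimes H\text{ and all polynomials }w\ge0\text{ on }K.\tag{6}$$

Write $\Phi=\sum_{j=1}^rf_j\otimes\xi_j$. The matrix polynomial $F=(w\bar f_if_j)_{i,j}$ is positive semidefinite on $K$. For $\varepsilon>0$, the Lemma gives $F+\varepsilon\,\mathrm{id}=\sum_kb_kA_k$. Applying $\psi$ entrywise and using Step 1, we get

$$\psi(F)+\varepsilon\,\mathrm{id}=\sum_kA_k\otimes\psi(b_k)\ge0\quad\text{on }H^r.$$

Hence $\psi(F)\ge0$, and so $[w\Phi,\Phi]=\sum_{i,j}\langle\psi(F_{ij})\xi_j,\xi_i\rangle\ge0$.

**Step 3: the extension.** By (6) with $w=1$, the form is positive semidefinite. Dividing out the null vectors and completing gives a Hilbert space $\widehat H$, in which $H$ embeds isometrically by $\xi\mapsto1\otimes\xi$. By (6) with $w=2R^2-|z_j|^2$,

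$$[z_j\Phi,z_j\Phi]=[\bar z_j\Phi,\bar z_j\Phi]\le2R^2[\Phi,\Phi].$$

So multiplication by $z_j$ and by $\bar z_j$ defines bounded, mutually adjoint operators $N_j$ and $N_j^*$ on $\widehat H$. All these operators commute, so $N$ is a commuting normal tuple. Finally, by (1),

$$[z_j\otimes\xi,\ g\otimes\eta]=\langle\psi(\bar g)T_j\xi,\eta\rangle=[1\otimes T_j\xi,\ g\otimes\eta]$$

for all $g$ and $\eta$. Thus $N_j$ extends $T_j$, which proves (S). ∎

**Proof of (S) ⇒ (Sf).** If a normal operator $N_j$ extends $T_j$, then $\|T_j^*\xi\|\le\|N_j^*\xi\|=\|T_j\xi\|$ for $\xi\in H$. So $T_j^*T_j-T_jT_j^*\ge0$. In finite dimension this operator has trace zero, and therefore vanishes. ∎

This completes the proof of the Theorem.

## 6. Two remarks

**Semi-algebraic sets.** Section 5 used (Q) only to obtain (5). Let $M$ be any set of real polynomials that contains all polynomials strictly positive on $\mathbb C^n$. Then every commuting tuple with $\psi(f)\ge0$ for all $f\in M$ is subnormal. This includes the implication (Q) ⇒ (S) for hermitian modules in [1, §6].

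**The meaning of (G).** Let $I$ be conjugation-invariant and let $a\in V$. The real elements of $I$ span $I$, and their Levi matrices $(\partial_j\bar\partial_kf(a))_{j,k}$ form a real subspace of the hermitian matrices. By convex separation, this subspace misses the open cone of positive definite matrices exactly when it is orthogonal to some nonzero $U\ge0$. By (4), the second half of (G) therefore says that *at each point of $V$, some real polynomial in $I$ is strictly plurisubharmonic.*
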